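\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sq}{\mathrm{s}_q}
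\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title[Normality along almost all Piatetski-Shapiro sequences]{Normality and disjointness along almost all Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for almost every $c>1$ the sum of the digits of $\fl{n^c}$, in any base, is equidistributed modulo every integer, as conjectured by Mauduit and Rivat. We also determine the frequencies of blocks: for almost every $c>1$ the Thue--Morse sequence is normal along $\fl{n^c}$, a property previously known for $c<3/2$. The same argument gives the conjectures of Chowla and Sarnak along $\fl{n^c}$ in the mean over $c$. The case of a prescribed exponent remains open. Following an idea of Frantzikinakis and Host, we study the Furstenberg systems of the sampled sequences through multiple ergodic averages for a single action, here a translation flow in which the exponent plays the role of the starting point.
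\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\sq(n)$ be the sum of the digits of $n$ in base $q\geq 2$. A classical theorem of Gelfond~\cite{Ge} describes the distribution of $\sq(n)$ in residue classes when $n$ runs through an arithmetic progression. For the much sparser Piatetski-Shapiro sequences $(\fl{n^c})$, Mauduit and Rivat proved that
\begin{equation}\label{E:MR}
\lim_{N\to\infty}\frac1N\,\bigl|\{1\leq n\leq N\colon \sq(\fl{n^c})\equiv a \bmod m\}\bigr|=\frac1m
\end{equation}
for all $q,m\geq 2$ and $a\in\Z$, first when $1<c<4/3$~\cite{MR95} and later when $1<c<7/5$~\cite{MR05}. A method of Harman and Rivat~\cite{HR} gives \eqref{E:MR} for almost every $c\in(1,2)$, and Mauduit and Rivat conjectured that it holds for almost every $c>1$ (see \cite{MR05} and the introduction of~\cite{S14}). Morgenbesser~\cite{Mo} obtained \eqref{E:MR} for non-integer $c$ when the base is large in terms of $c$, and Spiegelhofer~\cite{S20} reached every $c\in(1,2)$ for $q=m=2$, the case of the Thue--Morse sequence.

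Less is known about consecutive terms. A sequence with values in $\Z/m\Z$ is \emph{normal} if every block of length $\ell$ occurs in it with frequency $m^{-\ell}$. The Thue--Morse sequence is normal along the squares, by a theorem of Drmota, Mauduit, and Rivat~\cite{DMR}, and along $\fl{n^c}$ for $1<c<3/2$, by a theorem of M\"ullner and Spiegelhofer~\cite{MS}. To our knowledge, normality has not been established for any non-integer exponent beyond this range.

For the Liouville function $\lambda$, normality along a sparse sequence is a variant of the Chowla conjecture. Variants of this kind are known after averaging over integer shifts~\cite{MRT,MRTTZ} or over the coefficients of an integer polynomial~\cite{Te}. The goal of this article is to treat both digit sums and multiplicative functions along $\fl{n^c}$, for exponents of any size and blocks of any length, averaging over nothing but the exponent.

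\subsection{Results}
Our first result gives the vanishing of all correlations of digit sums.

\begin{theorem}\label{T:digits}
There exists a set $\CG\subset(1,\infty)\setminus\N$, of full Lebesgue measure in $(1,\infty)$, with the following property. If $c\in\CG$, $q\geq 2$, $\ell\in\N$, and $\theta_1,\dots,\theta_\ell\in\R$ are such that $(q-1)\theta_j\notin\Z$ for at least one $j$, then
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\e\Bigl(\sum_{j=1}^\ell\theta_j\,\sq(\fl{(n+j)^c})\Bigr)=0.
$$
\end{theorem}

This settles the conjecture of Mauduit and Rivat, and gives normality as well.

\begin{corollary}\label{C:normal}
Let $c\in\CG$ and $q,m\geq 2$.
\begin{enumerate}[(i)]
\item Identity \eqref{E:MR} holds for every $a\in\Z$.
\item If $\gcd(m,q-1)=1$, then $(\sq(\fl{n^c})\bmod m)$ is normal. In particular, the Thue--Morse sequence is normal along $\fl{n^c}$.
\item For every irrational $\theta$ and $\ell\in\N$, the vectors $(\theta\,\sq(\fl{(n+j)^c}))_{1\leq j\leq \ell}$ are equidistributed in $\R^\ell/\Z^\ell$.
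\end{enumerate}
\end{corollary}

For the Liouville function and the M\"obius function $\mu$ we get convergence in the mean.

\begin{theorem}\label{T:Chowla}
Let $f\in\{\lambda,\mu\}$, let $h_1,\dots,h_\ell\geq 0$ be distinct integers, and let $a_1,\dots,a_\ell\in\{1,2\}$ be not all equal to $2$. Then for every bounded interval $J\subset(1,\infty)$ we have
$$
\lim_{N\to\infty}\int_J\Bigl|\frac1N\sum_{n=1}^N\prod_{j=1}^\ell f(\fl{(n+h_j)^c})^{a_j}\Bigr|\,dc=0.
$$
Consequently, for almost every $c>1$, every sign pattern of every length $\ell$ occurs in $(\lambda(\fl{n^c}))$ with upper density at least $2^{-\ell}$.
\end{theorem}

In both settings the sampled sequences are orthogonal to deterministic sequences.

\begin{theorem}\label{T:Sarnak}
Let $T$ be a homeomorphism of a compact metric space $Z$ with zero topological entropy, and let $\phi\in C(Z)$.
\begin{enumerate}[(i)]
\item If $c\in\CG$, $q\geq 2$, and $(q-1)\theta\notin\Z$, then
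$$
\lim_{N\to\infty}\,\sup_{\zeta\in Z}\Bigl|\frac1N\sum_{n=1}^N\e(\theta\,\sq(\fl{n^c}))\cdot\phi(T^n\zeta)\Bigr|=0.
$$
\item If $f\in\{\lambda,\mu\}$ and $J\subset(1,\infty)$ is a bounded interval, then
$$
\lim_{N\to\infty}\int_J\,\sup_{\zeta\in Z}\Bigl|\frac1N\sum_{n=1}^N f(\fl{n^c})\cdot\phi(T^n\zeta)\Bigr|\,dc=0.
$$
\end{enumerate}
\end{theorem}

The method also applies to real multiples of a polynomial, such as $\fl{\alpha n^2}$.

\begin{theorem}\label{T:dilates}
Let $P\in\R[t]$ have degree at least $2$ and be positive on $[1,\infty)$. Theorems~\ref{T:digits}, \ref{T:Chowla}, and~\ref{T:Sarnak} remain true if $n^c$ is replaced by $\alpha P(n)$ and the parameter $c\in(1,\infty)$ by $\alpha\in(0,\infty)$.
\end{theorem}

\subsection{Methods}
Our starting point is an idea of Frantzikinakis and Host~\cite{FH}. To study a sparsely sampled orbit $(f(T^{p(n)}x))$, they observe that its correlations are multiple ergodic averages for one transformation, with iterates $p(n+h_1),\dots,p(n+h_\ell)$. When $p$ is non-linear, these averages vanish as soon as one of the functions is uniform. This makes the sequence orthogonal to the Pinsker factor of its Furstenberg systems, and hence to everything of zero entropy.

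Their argument concerns almost every point $x$, whereas we are given one arithmetic sequence and have no point to choose. We let the exponent supply it. The identity
\begin{equation}\label{E:loglog}
(n+h)^c=\exp\exp\bigl(\log c+\log\log(n+h)\bigr)
\end{equation}
shows that correlations along $\fl{n^c}$ are multiple averages for the translation flow on $\R$, with starting point $\log c$ and iterates $\log\log(n+h_j)$. These iterates grow very slowly, but the functions being sampled oscillate at a scale of about $N^{-c}$, and at that scale the iterates behave like polynomials of degree $\lceil c\rceil\geq 2$. In Proposition~\ref{P:flow} we exploit this and bound the averages, with polynomial dependence, by Gowers norms on short intervals.

The bound is proved by the PET induction of Bergelson~\cite{B}, in the spirit of its adaptations to smooth iterates in~\cite{F10,Ts}. Averaging over the exponent in Piatetski-Shapiro problems goes back to work on primes by Leitmann and Wolke~\cite{LW} and Deshouillers~\cite{D}. Gowers norms were brought into the digit problem by Spiegelhofer~\cite{S20}, building on Konieczny~\cite{K}. For digit sums these norms decay like a power (Lemma~\ref{L:digits}), which yields convergence almost everywhere. For $\lambda$ and $\mu$ we use the qualitative estimate of Matom\"aki, Radziwi\l\l, Tao, Ter\"av\"ainen, and Ziegler~\cite{MRTTZ}.

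\subsection{Are exceptional exponents necessary?}
Some are, since $\lambda(n^2)=1$. More importantly, the only property of the arithmetic sequences that we use is the local uniformity defined in Section~\ref{SS:local}, and this property survives arbitrary changes on a set of density zero, such as $\{\fl{n^{c_0}}\colon n\in\N\}$. So it cannot by itself give information about any prescribed exponent $c_0$.

\subsection{Further directions}
We do not obtain a single explicit new exponent, and for $\lambda$ we fall short of almost everywhere convergence along all scales.

\begin{problem*}
Does $\CG$ in Theorem~\ref{T:digits} contain, if chosen maximal, every non-integer $c>1$? Is $(\lambda(\fl{n^c}))$ normal for almost every $c>1$?
\end{problem*}

The second question would have a positive answer if the quantities $\CU^*_{s,\eta}(\lambda;N)$ of Section~\ref{SS:local} decayed faster than every power of $\log N$. One would only need to apply Proposition~\ref{P:correlations} along $N_k=\fl{\exp(\sqrt k)}$.

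\subsection{Notation}
We write $\e(t):=\exp(2\pi it)$ and $\E_{n\in I}$ for the average over a finite set $I$; the notation $\E_{n\leq N}$ refers to $I=\{1,\dots,N\}$. A function is \emph{$1$-bounded} if its modulus is at most $1$, and $\CC$ denotes complex conjugation. Sequences are defined on $\N=\{1,2,\dots\}$ and extended by zero. The symbols $\ll$, $\asymp$, and $O(\cdot)$ have their usual meaning.

\section{Background and tools}

\subsection{Gowers norms}
Let $s\geq 2$. For a finitely supported $f\colon\Z\to\C$ we let
$$
\norm{f}_{U^s(\Z)}^{2^s}:=\sum_{x\in\Z,\ h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}\CC^{|\omega|}f(x+\omega\cdot h),
$$
and we define $\norm{\cdot}_{U^s(\R)}$ in the same way, with integrals in place of sums. These are translation invariant norms and they satisfy the Gowers--Cauchy--Schwarz inequality (see \cite[Chapter~11]{TV}). For probability measures $\nu_1,\dots,\nu_s$ on $\R$ and a bounded Borel function $G$ we let
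$$
\Box_{\nu}G(y):=\int\prod_{\omega\in\{0,1\}^s}\CC^{|\omega|}G(y+t_1^{\omega_1}+\dots+t_s^{\omega_s})\,\prod_{l=1}^s d\nu_l(t_l^0)\,d\nu_l(t_l^1).
$$
Integrating first over any one pair $(t_l^0,t_l^1)$ produces the square of a modulus, so $\Box_\nu G\geq 0$. If $\phi_1,\dots,\phi_s$ are $1$-bounded functions of $t\in\R^s$ and $\phi_l$ does not depend on $t_l$, then $s$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{E:box}
\Bigl|\int G(y+t_1+\dots+t_s)\prod_{l=1}^s\phi_l(t)\,d\nu_1(t_1)\cdots d\nu_s(t_s)\Bigr|^{2^s}\leq\Box_\nu G(y).
\end{equation}

\begin{lemma}\label{L:box}
Let $f\colon\Z\to\C$ be finitely supported and $G(y):=f(\fl y)$. If $\nu_1,\dots,\nu_s$ have densities bounded by $D$, then $\Box_\nu G(y)\leq D^{s+1}\norm{f}_{U^s(\Z)}^{2^s}$ for every $y\in\R$.
\end{lemma}

\begin{proof}
The integral over $(t_2^0,t_2^1)$ is non-negative, so we may replace $\nu_1$ by $D$ times Lebesgue measure in both $t_1^0$ and $t_1^1$. The integral over $(t_1^0,t_1^1)$ is then non-negative, so we may do the same with $\nu_l$ in the variables $t_2^1,\dots,t_s^1$. For fixed $t_2^0,\dots,t_s^0$ the resulting integral equals $D^{s+1}\norm{G}_{U^s(\R)}^{2^s}$.

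In the integral defining this norm write $x=k+\xi$ and $h=k'+\xi'$, with $k\in\Z$, $k'\in\Z^s$, $\xi\in[0,1)$, and $\xi'\in[0,1)^s$. Then $\fl{x+\omega\cdot h}=k+\omega\cdot k'+\fl{\xi+\omega\cdot\xi'}$. For fixed $\xi,\xi'$, the sum over $k,k'$ is a Gowers inner product of translates of $f$, so its modulus is at most $\norm{f}_{U^s(\Z)}^{2^s}$.
\end{proof}

\subsection{Locally uniform sequences}\label{SS:local}
For a $1$-bounded sequence $f$, $Y\geq 1$, and $M\in\N$ we let
$$
\CU_s(f;Y,M):=\frac1Y\sum_{1\leq k\leq Y}M^{-s-1}\norm{f\cdot\one_{[k,k+M)}}_{U^s(\Z)}^{2^s}\in[0,1],
$$
and for $0<\eta<1/2$ we let
$$
\CU^*_{s,\eta}(f;N):=\sup\bigl\{\CU_s(f;Y,M)\colon Y\geq\sqrt N,\ Y^\eta\leq M\leq Y^{1/2}\bigr\}.
$$

\begin{definition}
The sequence $f$ is \emph{locally uniform} if $\CU^*_{s,\eta}(f;N)\to0$ as $N\to\infty$, for all $s\geq 2$ and $0<\eta<1/2$.
\end{definition}

\begin{theorem}[\cite{MRTTZ}]\label{T:MRTTZ}
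The functions $\lambda$ and $\mu$ are locally uniform.
\end{theorem}

What is proved in \cite{MRTTZ} is that, for each fixed $s$ and $\eta$, the normalized $U^s$-norm of either function on $[x,x+M]$ is $o(1)$ on average over $x\in[Y,2Y]$, in the range $Y^\eta\leq M\leq Y^{1-\eta}$. The form above follows by a dyadic decomposition.

\subsection{Furstenberg systems and the Pinsker factor}
Let $\Omega$ be the space of $1$-bounded two-sided sequences, with the shift $\sigma$, and let $F_0(\omega):=\omega(0)$. A \emph{Furstenberg system} of $z\in\Omega$ is a system $(\Omega,\nu,\sigma)$, where $\nu$ is a weak$^*$ limit of $\E_{n\leq N_k}\delta_{\sigma^nz}$ for some $N_k\to\infty$. The \emph{Pinsker factor} of a measure preserving system is its largest factor of zero entropy. We use two facts recorded in \cite[Proposition~2.1, Lemma~2.3, and the remark following it]{FH}.

\begin{proposition}\label{P:Pinsker}
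Let $(\Omega,\nu,\sigma)$ be an invertible measure preserving system and $F\in L^\infty(\nu)$.
\begin{enumerate}[(i)]
\item Suppose that $\int F\cdot\prod_{j=1}^\ell F_j\circ\sigma^{n_j}\,d\nu=0$ for all $\ell\geq 0$, $n_1,\dots,n_\ell\in\N$, and $F_1,\dots,F_\ell\in\{F,\overline F\}$. Then $F$ is orthogonal to the Pinsker factor.
\item If $F$ is orthogonal to the Pinsker factor, then $\int\phi\otimes F\,d\rho=0$ for every joining $\rho$ of a zero entropy system with $(\Omega,\nu,\sigma)$ and every bounded function $\phi$ on the former.
\end{enumerate}
\end{proposition}

\section{Multiple averages for the translation flow}\label{S:flow}

In this section we prove the estimate on which all our results rest. Fix an integer $d\geq 2$ and $\ve\in(0,1)$. Let $N$ be a large real number and suppose that
$$
N^{d-1+\ve}\leq X\leq N^d.
$$
We consider real functions $g\in C^{d+1}[N/2,3N]$ and $\Psi\in C^2[-5,5]$ that satisfy
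\begin{gather}
|g|\leq 2,\qquad g^{(r)}\ll N^{-r}\quad(1\leq r\leq d+1),\qquad |g^{(d)}|\gg N^{-d},\label{E:g}\\
\Psi\asymp X,\qquad \Psi'\asymp X,\qquad \Psi''\ll X,\label{E:Psi}
\end{gather}
with $\Psi,\Psi'>0$. Let $K\geq 1$ be a constant with $\Psi\leq KX$. All constants below may depend on $d$, $\ve$, and the constants in \eqref{E:g} and \eqref{E:Psi}, but never on the sequences $f_j$.

\begin{proposition}\label{P:flow}
Let $h_1,\dots,h_\ell$ be distinct integers. There exist $s\geq 2$ and $\kappa>0$ such that, for $N$ large enough, $M:=\fl{N^{\ve/4}}$, and all $1$-bounded sequences $f_1,\dots,f_\ell$, we have
$$
\int_0^1\Bigl|\frac1N\sum_{N<n\leq 2N}\ \prod_{j=1}^\ell f_j\bigl(\fl{\Psi(x+g(n+h_j))}\bigr)\Bigr|\,dx\ll N^{-\kappa}+\CU_s(f_1;KX,M)^\kappa.
$$
\end{proposition}

\subsection{Preparations}
Let $L:=\fl{MN^d/X}$. The choice of $M$ and the bounds on $X$ give
\begin{equation}\label{E:sizes}
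M\leq L\leq N^{1-\ve/2},\qquad XL^2N^{-d-1}\leq M^{-2},\qquad M^2/X\leq M^{-2}.
\end{equation}
We fix a set $I\subset(N,2N]$ of $L$ consecutive integers, with first element $n_0$, and let $\beta:=g^{(d)}(n_0)$. Thus
\begin{equation}\label{E:beta}
X|\beta|\ll1\qquad\text{and}\qquad L|\beta|\asymp M/X.
\end{equation}
Throughout, $H$ is a positive integer with $H^{d+1}\leq M$.

We call a function $F\colon\R\to\C$ \emph{regular} if it is $1$-bounded, is supported on an interval of length $8$, and satisfies
$$
\norm{F(\cdot+t)-F}_{L^1(\R)}\ll X|t|,\qquad t\in\R.
$$
Translates and conjugates of regular functions are regular. The functions
\begin{equation}\label{E:Fj}
F_j(y):=f_j(\fl{\Psi(y)})\cdot\one_{[-4,4]}(y)
\end{equation}
are regular, because their total variation is $O(X)$.

We encode the iterates by Laurent polynomials. For $u=\sum_k\gamma_kz^k\in\Z[z,z^{-1}]$ let
$$
u[t]:=\sum_k\gamma_k\,g(t+k),
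$$
so that $(z^hu)[t]=u[t+h]$. We say that $u$ has \emph{size at most $B$} if $\sum_k|\gamma_k|\leq B$ and $\gamma_k=0$ for $|k|>BH$. If $u=(z-1)^rv$ with $v(1)\neq0$, we define the \emph{level} and the \emph{leading coefficient} of $u$ by
$$
\lev(u):=d-r,\qquad \lc(u):=v(1),
$$
and we let $\lev(0):=-\infty$. Levels behave like degrees of polynomials. Multiplication by $z^h$ preserves the level and the leading coefficient, and multiplication by $z^h-1$ with $h\neq0$ lowers the level by exactly one. The next lemma shows that on $I$ iterates of level $1$ are essentially linear, and those of lower level are essentially constant.

\begin{lemma}\label{L:Taylor}
Let $u$ have size at most $B$ and level at most $1$. Let $a:=\lc(u)$ if $\lev(u)=1$, and $a:=0$ otherwise. Then $a\ll_BH^{d-1}$, and for every regular $F$ and $n\in I$ we have
$$
\norm{F(\cdot+u[n])-F\bigl(\cdot+u[n_0]+a\beta(n-n_0)\bigr)}_{L^1(\R)}\ll_BH^{-1}.
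$$
\end{lemma}

\begin{proof}
In both cases $u=(z-1)^{d-1}v$ with $v(1)=a$. Substituting $z=\exp(t)$ and comparing Taylor coefficients at $t=0$, we get $\sum_k\gamma_kk^i=0$ for $0\leq i<d-1$ and $\sum_k\gamma_kk^{d-1}=(d-1)!\,a$. This gives the bound on $a$. By Taylor's formula for $g'$ and \eqref{E:g}, for $n_0\leq t\leq n$ we have
$$
\frac{d}{dt}u[t]=a\,g^{(d)}(t)+O_B(H^dN^{-d-1})=a\beta+O_B(H^dLN^{-d-1}).
$$
Hence $u[n]-u[n_0]-a\beta(n-n_0)\ll_BH^dL^2N^{-d-1}$, which is $O_B(1/(HX))$ by \eqref{E:sizes}. Now use the regularity of $F$.
\end{proof}

\begin{definition}
A family $\bu=(u_1,\dots,u_p)$ of Laurent polynomials is \emph{admissible} if
$$
1\leq\lev(u_i)\leq\lev(u_1)\ \text{ for all } i,\qquad \lev(u_1-u_i)\geq1\ \text{ for all } i\neq1.
$$
Its \emph{type} is $(w_d,\dots,w_1)$, where $w_D$ is the number of distinct leading coefficients among the members of level $D$. Types are well ordered lexicographically. We let
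$$
\Lambda(\bu):=\sup\ \Bigl\Vert\E_{n\in I}\prod_{i=1}^pG_i(\cdot+u_i[n])\Bigr\Vert_{L^2(\R)},
$$
where $G_1=F_1$ is the function in \eqref{E:Fj} and the supremum is over all regular $G_2,\dots,G_p$.
\end{definition}

From now on we abbreviate $\CU_s:=\CU_s(f_1;KX,M)$.

\subsection{The linear case}

\begin{lemma}\label{L:linear}
Let $\bu=(u_1,\dots,u_p)$ be admissible, with all members of level $1$ and size at most $B$. For every $s\geq\max\{p,2\}$ there exist $\kappa,C>0$, depending only on $d$ and $s$, such that
$$
\Lambda(\bu)\ll_{B,s}H^{-\kappa}+H^C\CU_s^\kappa.
$$
\end{lemma}

\begin{proof}
Since $\Lambda(\bu)\ll1$, we may assume that $H$ is larger than any given constant. Let $a_i:=\lc(u_i)$ and $b_i:=u_i[n_0]$. Admissibility gives $a_1\neq0$ and $a_1\neq a_i$ for $i\neq1$. By Lemma~\ref{L:Taylor}, at the cost of an error $O(H^{-1/2})$ it suffices to bound the $L^2$-norm of
$$
V(x):=\E_{0\leq n<L}\prod_{i=1}^pG_i(x+b_i+a_i\beta n).
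$$
This function is $1$-bounded, and it is supported on an interval of length $O(1)$ because $a_1\beta L\ll H^dM/X\leq1$. With $G_0:=\overline V$ and $a_0=b_0:=0$ we have
$$
\norm V_2^2=\int\E_{0\leq n<L}\prod_{i=0}^pG_i(x+b_i+a_i\beta n)\,dx.
$$

\smallskip
\noindent\emph{Step 1: removing all functions but $F_1$.}
Let $a_1',\dots,a_s'$ be the list $a_0,a_2,\dots,a_p$ followed by zeros, and let $L':=\fl{L/H^d}$. We replace $n$ by $n+r_1+\dots+r_s$ and average over integers $0\leq r_l<L'$, which introduces an error $O(H^{-1})$. We then replace $x$ by $x-\beta\sum_la_l'r_l$. The argument of $G_i$ becomes
$$
x+b_i+a_i\beta n+\beta\sum_{l=1}^s(a_i-a_l')r_l.
$$
For each $i\neq1$ this is independent of one of the variables $r_l$. Let $\nu_l$ be the uniform measure on the progression $\{(a_1-a_l')\beta r\colon0\leq r<L'\}$. Its step is at least $|\beta|$ in absolute value, and by \eqref{E:beta} it lies within $O(M/(HX))$ of the origin. In particular, $\Box_\nu F_1$ is supported on $[-5,5]$. Applying \eqref{E:box} for fixed $x$ and $n$, and then H\"older's inequality, we get
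\begin{equation}\label{E:V}
\norm V_2^2\ll H^{-1}+\Bigl(\int\Box_\nu F_1(y)\,dy\Bigr)^{2^{-s}}.
\end{equation}

\smallskip
\noindent\emph{Step 2: smoothing the measures.}
Let $\nu_l'$ be the convolution of $\nu_l$ with the uniform measure on $[0,1/(HX)]$. Since $F_1$ is regular, replacing $\nu$ by $\nu'$ changes the integral in \eqref{E:V} by $O(H^{-1})$. The measures $\nu_l'$ are supported on $[-R,R]$ for some $R\ll M/(HX)$. An interval of length $1/(HX)$ contains at most $1+1/(HX|\beta|)$ atoms of $\nu_l$, so by \eqref{E:beta} the density of $\nu_l'$ is at most
$$
\frac{HX}{L'}+\frac1{L'|\beta|}\ll\frac H{L'|\beta|}\ll\frac{H^{d+1}X}M.
$$

\smallskip
\noindent\emph{Step 3: returning to the integers.}
The points $y$ with $|y|\geq4-sR$ contribute $O(R)=O(H^{-1})$ to $\int\Box_{\nu'}F_1$. For the remaining $y$ and $|t|\leq sR$ we have $F_1(y+t)=f_1(\fl{\Psi(y+t)})$ and
$$
\Psi(y+t)=\Psi(y)+\Psi'(y)t+O(XR^2).
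$$
So $\fl{\Psi(y+t)}=\fl{\Psi(y)+\Psi'(y)t}$ unless $\Psi(y+t)$ is within $O(XR^2)$ of an integer. For fixed $t$, by \eqref{E:Psi} this happens on a set of $y$ of measure $O(XR^2)$, which is $O(H^{-1})$ by \eqref{E:sizes}.

Let $k(y):=\fl{\Psi(y)}-\fl{M/2}$ and let $\nu_l^y$ be the image of $\nu_l'$ under multiplication by $\Psi'(y)$. Since $H$ is large we have $|\Psi'(y)t|\leq M/4$, so that $\fl{\Psi(y)+\Psi'(y)t}\in[k(y),k(y)+M)$. Writing $G^y(\xi):=(f_1\cdot\one_{[k(y),k(y)+M)})(\fl\xi)$, we have shown that
$$
\int\Box_{\nu'}F_1(y)\,dy\leq O(H^{-1})+\int_{-4}^4\Box_{\nu^y}G^y(\Psi(y))\,dy.
$$
The measures $\nu_l^y$ have densities $O(H^{d+1}/M)$. By Lemma~\ref{L:box}, the last integrand is
$$
\ll H^{(d+1)(s+1)}M^{-s-1}\norm{f_1\cdot\one_{[k(y),k(y)+M)}}_{U^s(\Z)}^{2^s}.
$$
Finally, $1\leq k(y)\leq KX$, and each value of $k(y)$ is taken on a set of measure $O(1/X)$. Hence the integral in \eqref{E:V} is $O(H^{-1}+H^{(d+1)(s+1)}\CU_s)$, and the lemma follows.
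\end{proof}

\subsection{The induction}

\begin{lemma}\label{L:PET}
Let $w$ be a type and $p,B\in\N$. There exists $s_0$ such that for every $s\geq s_0$ there exist $\kappa,C>0$ with the following property. Every admissible family $\bu$ of type $w$, with at most $p$ members, each of size at most $B$, satisfies
$$
\Lambda(\bu)\ll H^{-\kappa}+H^C\CU_s^\kappa.
$$
None of the constants depends on $H$, $N$, or $I$.
\end{lemma}

\begin{proof}
We use induction on $w$, for all $p$ and $B$ at once. If $\lev(u_1)=1$, we apply Lemma~\ref{L:linear}. Suppose that $D:=\lev(u_1)\geq2$. We choose a member $u$ of the family as follows.
\begin{enumerate}[(a)]
\item If some member has level less than $D$, we take $u$ of minimal level.
\item If all members have level $D$ but their leading coefficients are not all equal, we take $u$ with $\lc(u)\neq\lc(u_1)$.
\item Otherwise we take $u:=u_1$.
\end{enumerate}
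For $|h|<H$ consider the list of all $z^hu_i-u$ and all $u_i-u$, starting with $z^hu_1-u$. Let $\bu^h$ be obtained from this list by deleting the members of level at most $0$. It has at most $2p$ members, of size at most $2B$.

For each $i$ there is at most one $h$ with $\lev(z^hu_1-u_i)\leq0$. Indeed, two such values $h\neq h'$ would give $\lev((z^h-z^{h'})u_1)\leq0$, whereas this level is $D-1\geq1$. We call $h$ \emph{good} if it is none of these at most $p$ values. Note that $h=0$ is not good.

We claim that for good $h$ the family $\bu^h$ is admissible and has smaller type. In cases (a) and (b), the first member of the list has level $D$, which is maximal. In case (c) it has level $D-1\geq1$, and all other members have level at most $D-1$. Its differences with the other members are $z^h(u_1-u_i)$ for $i\neq1$ and $z^hu_1-u_i$ for all $i$, and these have level at least $1$. So $\bu^h$ is admissible. In all cases $u$ has minimal level, say $D_0$. Passing from $u_i$ to $z^hu_i-u$ or $u_i-u$ preserves the level and the leading coefficient when $\lev(u_i)>D_0$. When $\lev(u_i)=D_0$, it subtracts $\lc(u)$ from the leading coefficient, and the level drops if the result is zero. Thus $w_{D_0}$ decreases by one and the entries of higher level are unchanged. This proves the claim.

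Let $v_n:=\prod_iG_i(\cdot+u_i[n])$, so that $\norm{v_n}_2\ll1$. By van der Corput's inequality and since $H^2\leq L$, we have
$$
\norm{\E_{n\in I}v_n}_2^2\ll H^{-1}+\max_{h\text{ good}}\bigl|\E_{n\in I}\langle v_{n+h},v_n\rangle\bigr|.
$$
After translating the variable of integration by $-u[n]$ we get
$$
\langle v_{n+h},v_n\rangle=\int\prod_iG_i\bigl(x+(z^hu_i-u)[n]\bigr)\cdot\overline{G_i}\bigl(x+(u_i-u)[n]\bigr)\,dx.
$$
By Lemma~\ref{L:Taylor}, in the factors of level at most $0$ we may replace $n$ by $n_0$, with a total error $O(H^{-1})$. There is at least one such factor, namely the one coming from $u-u$, so their product has $L^2$-norm $O(1)$. The Cauchy--Schwarz inequality now gives
$$
\Lambda(\bu)^2\ll H^{-1}+\max_{h\text{ good}}\Lambda(\bu^h).
$$
Families with at most $2p$ members have only finitely many possible types, so the induction hypothesis applies to all the $\bu^h$ with common constants. This completes the proof.
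\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:flow}]
The family $\bu=(z^{h_1},\dots,z^{h_\ell})$ is admissible, because its members have level $d$ and their differences have level $d-1\geq1$. Its size is bounded independently of $H$. We apply Lemma~\ref{L:PET} with
$$
H:=\bigl\lfloor\min\{M^{1/(d+1)},\,\CU_s^{-\kappa/(2C)}\}\bigr\rfloor
$$
and get $\Lambda(\bu)\ll N^{-\kappa'}+\CU_s^{\kappa'}$ for some $\kappa'>0$, uniformly in $I$. For $x\in[0,1]$ we have $|x+g(n+h_j)|\leq3$, so the $j$-th factor in the proposition equals $F_j(x+z^{h_j}[n])$. It remains to split $(N,2N]$ into sets $I$ of $L$ consecutive integers and to apply the Cauchy--Schwarz inequality on $[0,1]$. The leftover integers contribute $O(L/N)=O(N^{-\ve/2})$.
\end{proof}

\section{Furstenberg systems along Piatetski-Shapiro sequences}

\subsection{Correlations}
We now rescale \eqref{E:loglog} so that Proposition~\ref{P:flow} applies.

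\begin{proposition}\label{P:correlations}
Let $J\subset(1,\infty)\setminus\N$ be a compact interval and let $h_1,\dots,h_\ell\geq0$ be distinct integers. There exist $s\geq2$, $\eta\in(0,1/2)$, and $\kappa>0$ such that for all $1$-bounded sequences $f_1,\dots,f_\ell$ we have
$$
\int_J\Bigl|\E_{n\leq N}\prod_{j=1}^\ell f_j(\fl{(n+h_j)^c})\Bigr|\,dc\ll N^{-\kappa}+\min_{1\leq j\leq\ell}\CU^*_{s,\eta}(f_j;N)^\kappa,
$$
where the implied constant does not depend on the sequences. For $P$ as in Theorem~\ref{T:dilates}, the same holds with $\alpha P(n+h_j)$ in place of $(n+h_j)^c$, the integral being over $\alpha$ in a compact interval $J\subset(0,\infty)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the bound with $f_1$ on the right. Choose $d\geq2$ and $\ve\in(0,1)$ with $J\subset[d-1+\ve,d]$. For $N$ large and $c_0\in J$ we let $X:=N^{c_0}$ and
$$
g(t):=\log N\cdot\log\frac{\log t}{\log N},\qquad \Psi(y):=\exp\bigl(c_0\log N\cdot\exp(y/\log N)\bigr).
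$$
Then
$$
\Psi(x+g(t))=t^c,\qquad\text{where}\quad c=c_0\exp(x/\log N).
$$
On $[N/2,3N]$ we have $g(t)=\log(t/N)+o(1)$ and $g'(t)=\log N/(t\log t)$. Hence
$$
g^{(r)}(t)=(-1)^{r-1}(r-1)!\,t^{-r}\bigl(1+O_r(1/\log N)\bigr)
$$
for $r\geq1$, which gives \eqref{E:g}. On $[-5,5]$ we have $\Psi(y)=X\exp(c_0y+o(1))$, $\Psi'=(c_0+o(1))\Psi$, and $\Psi''=(c_0^2+o(1))\Psi$, which gives \eqref{E:Psi} uniformly in $c_0$.

The interval $J$ is covered by $O(\log N)$ intervals $[c_0,c_0\exp(1/\log N)]$ with $c_0\in J$, and on each of them $dc\ll dx/\log N$. So Proposition~\ref{P:flow} yields
\begin{equation}\label{E:dyadic}
\int_J\Bigl|\frac1N\sum_{N<n\leq2N}\ \prod_{j=1}^\ell f_j(\fl{(n+h_j)^c})\Bigr|\,dc\ll N^{-\kappa}+\sup_{c_0\in J}\CU_s(f_1;KN^{c_0},\fl{N^{\ve/4}})^\kappa.
\end{equation}
With $\eta:=\ve/(5d)$ and $Y:=KN^{c_0}$, we have $Y\geq N$ and $Y^\eta\leq\fl{N^{\ve/4}}\leq Y^{1/2}$ for large $N$. To conclude, we split $[1,N]$ into dyadic intervals $(N',2N']$, apply \eqref{E:dyadic} with $N'$ in place of $N$ when $N'\geq\sqrt N$, and bound the remaining terms trivially.

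For the second statement let $d:=\deg P$, $\ve:=1/2$, $X:=N^d$, and, for $\alpha_0\in J$,
$$
g(t):=\frac1d\log\frac{P(t)}{P(N)},\qquad\Psi(y):=\alpha_0P(N)\exp(dy).
$$
Conditions \eqref{E:g} and \eqref{E:Psi} hold again, and $\Psi(x+g(t))=\alpha P(t)$ for $\alpha=\alpha_0\exp(dx)$. Boundedly many values of $\alpha_0$ suffice to cover $J$, and the rest of the argument is unchanged.
\end{proof}

\subsection{Disjointness}
Only one of the sequences in Proposition~\ref{P:correlations} has to be uniform. This matters for sequences such as $\mu$, whose square is not uniform, and it is all that the entropy argument of \cite{FH} requires. The next lemma is a form of that argument; see \cite{AKLR} for the closely related deduction of the Sarnak conjecture from the Chowla conjecture.

\begin{lemma}\label{L:disjoint}
Let $z$ be a $1$-bounded sequence and $N_k\to\infty$. Suppose that
\begin{equation}\label{E:onesided}
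\lim_{k\to\infty}\E_{n\leq N_k}\,z(n)\prod_{j=1}^\ell z_j(n+n_j)=0
\end{equation}
for all $\ell\geq0$, $n_1,\dots,n_\ell\in\N$, and $z_1,\dots,z_\ell\in\{z,\overline z\}$. Then for $Z,T,\phi$ as in Theorem~\ref{T:Sarnak} we have
$$
\lim_{k\to\infty}\,\sup_{\zeta\in Z}\bigl|\E_{n\leq N_k}z(n)\,\phi(T^n\zeta)\bigr|=0.
$$
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, there are points $\zeta_k\in Z$ such that the measures $\E_{n\leq N_k}\delta_{(T^n\zeta_k,\sigma^nz)}$ converge weak$^*$ to a measure $\rho$ on $Z\times\Omega$ with $\int\phi\otimes F_0\,d\rho\neq0$. This measure is invariant under $T\times\sigma$. Its first marginal has zero entropy by the variational principle, and its second marginal defines a Furstenberg system of $z$. By \eqref{E:onesided} and Proposition~\ref{P:Pinsker}(i), the function $F_0$ is orthogonal to the Pinsker factor of that system. This contradicts Proposition~\ref{P:Pinsker}(ii).
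\end{proof}

\section{Digit sums and multiplicative functions}

\subsection{Uniformity of digit sums}
Power savings for Gowers norms of digital sequences are due to Konieczny~\cite{K} in the Thue--Morse case; see \cite{FK,BKM} for generalizations. We need such a bound on all intervals and locally uniformly in the frequency, so we include a proof.

\begin{lemma}\label{L:digits}
Let $q,s\geq2$ and let $\Theta\subset\R$ be a compact set such that $(q-1)\theta\notin\Z$ for all $\theta\in\Theta$. There exists $\delta>0$ such that the sequences $f(n):=\e(\theta\,\sq(n))$ satisfy $\CU_s(f;Y,M)\ll M^{-\delta}$, uniformly in $\theta\in\Theta$, $Y$, and $M$.
\end{lemma}

\begin{proof}
In this proof we let $f(0):=1$. Choose $b\in\N$ with $q^b\geq s+1$, and let
$$
\rho(\theta):=\Bigl|\E_{0\leq x,h_1,\dots,h_s<q^{b+1}}\prod_{\omega\in\{0,1\}^s}\CC^{|\omega|}f(x+\omega\cdot h)\Bigr|.
$$
Take $h=(1,\dots,1)$ and $x=q^k-1$ with $k\in\{b,b+1\}$. Then $\sq(x)=k(q-1)$, while $\sq(x+i)=1+\sq(i-1)$ for $1\leq i\leq s$. So the two corresponding products differ by the factor $\e((q-1)\theta)\neq1$. Hence $\rho(\theta)<1$, and by continuity $\rho:=\max_\Theta\rho(\theta)<1$.

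Let $r\geq0$, $Q:=q^{r+1}$, and let $\tilde f$ be the $Q$-periodic function that agrees with $f\cdot\one_{[0,q^r)}$ on $[0,Q)$. Since $Q\geq2q^r$, we have
\begin{equation}\label{E:cyclic}
\norm{f\cdot\one_{[0,q^r)}}_{U^s(\Z)}^{2^s}=Q^{s+1}\,\E_{0\leq x,h_1,\dots,h_s<Q}\prod_\omega\CC^{|\omega|}\tilde f(x+\omega\cdot h).
\end{equation}
We regard the digits of $x,h_1,\dots,h_s$ as independent uniform random variables. Among the lowest $r$ digit positions we form $\fl{r/(3b+1)}$ disjoint groups of $3b+1$ consecutive positions. The middle $b+1$ positions of a group are its \emph{window}. A group is \emph{isolated} if all the $s+1$ numbers have the digit $0$ in its other $2b$ positions. Groups are isolated independently, each with probability $\pi:=q^{-2b(s+1)}$.

Consider an isolated group, and let $x',h_1',\dots,h_s'$ be the numbers formed by the digits in its window. In the sum $x+\omega\cdot h$, no carry enters the window from below and no carry leaves the group, because $q^b\geq s+1$. Therefore the top $2b+1$ positions of the group hold the digits of $x'+\omega\cdot h'$, and all other digits of the sum are independent of $x'$ and $h'$.

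We now condition on which groups are isolated and on all digits outside their windows. The product in \eqref{E:cyclic} becomes a $1$-bounded constant times independent factors $\prod_\omega\CC^{|\omega|}f(x'+\omega\cdot h')$, one for each isolated group. Each of these has an expectation of modulus at most $\rho$. So the average in \eqref{E:cyclic} is at most $(1-\pi(1-\rho))^{\fl{r/(3b+1)}}$, and
$$
\norm{f\cdot\one_{[0,q^r)}}_{U^s(\Z)}\ll q^{\gamma r}
$$
for some $\gamma$ with $0<\gamma<(s+1)/2^s$.

Since $f(aq^r+n)=f(a)f(n)$ for $0\leq n<q^r$, the same bound holds on every interval $[aq^r,(a+1)q^r)$. An interval $[k,k+M)$ is a disjoint union of such intervals with $q^r\leq M$, using at most $2q$ of them for each $r$. The triangle inequality gives $\norm{f\cdot\one_{[k,k+M)}}_{U^s(\Z)}\ll M^\gamma$, which proves the lemma with $\delta:=s+1-2^s\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:digits}}
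Fix $q$, $\ell$, an index $j$, a number $\tau>0$, and a compact interval $J\subset(1,\infty)\setminus\N$. Let $\Theta$ be the set of $\theta\in[0,1]^\ell$ such that $(q-1)\theta_j$ is at distance at least $\tau$ from $\Z$. Write $S_N(c,\theta)$ for the average in the theorem. Countably many choices of these data cover all cases, so it suffices to show that
\begin{equation}\label{E:sup}
\lim_{N\to\infty}\,\sup_{\theta\in\Theta}|S_N(c,\theta)|=0\qquad\text{for almost every }c\in J.
\end{equation}

By Proposition~\ref{P:correlations} and Lemma~\ref{L:digits}, there exists $\kappa>0$ such that
$$
\int_J|S_N(c,\theta)|\,dc\ll N^{-\kappa},\qquad\text{uniformly in }\theta\in\Theta.
$$
The digit sums occurring in $S_N$ are $O(\log N)$, so $S_N(c,\cdot)$ has Lipschitz constant $O(\log N)$. Let $\Theta_N$ be a $(\log N)^{-2}$-dense subset of $\Theta$ with $O((\log N)^{2\ell})$ elements. Then
$$
\sup_{\Theta}|S_N(c,\cdot)|\leq\max_{\Theta_N}|S_N(c,\cdot)|+O(1/\log N),\qquad\int_J\max_{\Theta_N}|S_N(c,\cdot)|\,dc\ll N^{-\kappa/2}.
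$$
These integrals are summable along $N_k:=k^A$, where $A>2/\kappa$ is an integer. Hence the convergence in \eqref{E:sup} holds almost everywhere along $(N_k)$. Since $N_{k+1}/N_k\to1$ and the terms being averaged are bounded, it holds along all $N$. \qed

\subsection{Proof of Corollary~\ref{C:normal}}
If $\gcd(m,q-1)=1$ and $\theta\in\frac1m\Z\setminus\Z$, then $(q-1)\theta\notin\Z$. The same conclusion holds for non-zero integer multiples of an irrational number. So parts (ii) and (iii) follow from Theorem~\ref{T:digits} and Weyl's criterion.

For part (i) we must show that $\E_{n\leq N}\e(\theta\,\sq(\fl{n^c}))\to0$ for every $\theta\in\frac1m\Z\setminus\Z$. If $(q-1)\theta\notin\Z$, this is Theorem~\ref{T:digits}. Otherwise $\e(\theta\,\sq(k))=\e(\theta k)$ for all $k$, because $\sq(k)\equiv k\bmod(q-1)$. As $c$ is not an integer, the sequence $(n^c/m)$ is equidistributed modulo $1$ (see \cite{KN}). Hence $(\fl{n^c})$ is equidistributed modulo $m$, and the claim follows. \qed

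\subsection{Proof of Theorem~\ref{T:Chowla}}
After removing a set of arbitrarily small measure, we may assume that $J$ is a finite union of compact intervals that contain no integer. The first assertion then follows from Proposition~\ref{P:correlations}, applied to $f_j:=f^{a_j}$, and Theorem~\ref{T:MRTTZ}.

There are countably many correlations, and convergence in $L^1$ implies almost everywhere convergence along a subsequence. By a diagonal argument we obtain the following.
\begin{itemize}
\item[$(*)$] Every sequence $N_k\to\infty$ has a subsequence along which, for almost every $c>1$, all the averages in Theorem~\ref{T:Chowla} tend to $0$.
\end{itemize}
The indicator of a sign pattern $(\epsilon_1,\dots,\epsilon_\ell)$ is $2^{-\ell}\prod_{j}(1+\epsilon_j\lambda(\fl{(n+j)^c}))$. Expanding the product, we see that along such a subsequence every pattern has frequency $2^{-\ell}$. This gives the second assertion. \qed

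\subsection{Proof of Theorem~\ref{T:Sarnak}}
For part (i) let $z(n):=\e(\theta\,\sq(\fl{n^c}))$. After grouping equal shifts, each average in \eqref{E:onesided} is of the form treated in Theorem~\ref{T:digits}, up to a shift of $n$ by $1$, with $\theta_1=\theta$. So \eqref{E:onesided} holds with $N_k=k$, and we apply Lemma~\ref{L:disjoint}.

For part (ii) let $z(n):=f(\fl{n^c})$. Since $f^3=f$, each average in \eqref{E:onesided} is of the form treated in Theorem~\ref{T:Chowla}, with exponent $1$ at the shift $0$. By $(*)$ and Lemma~\ref{L:disjoint}, every sequence $N_k\to\infty$ has a subsequence along which the integrand in part (ii) tends to $0$ almost everywhere. The bounded convergence theorem completes the proof. \qed

\subsection{Proof of Theorem~\ref{T:dilates}}
The proofs of Theorems~\ref{T:digits}, \ref{T:Chowla}, and~\ref{T:Sarnak} use the form of the sampling sequence only through Proposition~\ref{P:correlations} and through its polynomial growth. Both are available for $\fl{\alpha P(n)}$, so the same proofs apply. \qed

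\end{document}
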